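# Conductivity of spinless fermions in the charge density wave: an exact treatment in finite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Half-filled spinless fermions with strong repulsion are treated without approximation on the hypercubic lattice in any fixed dimension $d\ge2$. Both peaks which the $1/d$ expansion predicts inside the gap $2\Delta$ of the charge density wave are proved to exist. The remnant of the Drude peak has an explicit weight $e^{-\Delta/T+o(1/T)}$, and its width is at most $e^{-\Delta/T+o(1/T)}$. Its height is therefore not thermally activated. The proof follows the current almost up to the mean free time. It needs no assumption on scattering amplitudes, bound states or resonances.

Transport coefficients of correlated lattice fermions are often obtained by expanding about $d=\infty$ [1]. For spinless fermions Uhrig solved the Bethe–Salpeter equation to order $1/d$ [2,3]. In the AB charge density wave (AB-CDW) he found an exciton line and a remnant of the Drude peak. The height of the latter stays finite for $T\to0$, because a carrier density $n\sim e^{-\Delta/T}$ is compensated by a lifetime of order $1/n$. The same compensation appears in semiclassical theories of gapped chains [4].

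To my knowledge this effect has not been derived from the Hamiltonian itself in any $d\ge2$. A derivation must control the dynamics up to times near $1/n$. General bounds for dilute lattice systems give only rates of order $n^{1/2}$ [5]. The kinetic result of ref. [6] concerns the one-particle function at weak coupling in $d\ge4$. Rigorous low-temperature response theory requires frequencies above a power of $T$ [7]. The present work proves the compensation, to exponential accuracy, for the exact Kubo conductivity at strong coupling.

In units of the repulsion the Hamiltonian on $\mathbb Z^d$ is
$$H=-\lambda\sum_{\langle xy\rangle}(c_x^\dagger c_y+{\rm h.c.})+\sum_{\langle xy\rangle}(n_x-\tfrac12)(n_y-\tfrac12),\tag{1}$$
with each bond counted once. In the scaling of ref. [2], $\lambda=\sqrt{2d}\,t/U$. Let $\langle\cdot\rangle$ be the infinite-volume Gibbs state at $T=1/\beta$ in which the even sublattice A is mostly occupied. The current per cell is $j=i\lambda\sum_{y=-e_1,0}(c^\dagger_{y+e_1}c_y-{\rm h.c.})$, with translates $j_x$. The conductivity, including possible $\delta$-peaks, is defined by
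$$\tfrac12\sum_{x\in\rm A}\langle j\,j_x(t)\rangle=\int e^{i\omega t}\mu(d\omega),\qquad {\rm Re}\,\sigma(\omega)\,d\omega=\pi\frac{1-e^{-\beta\omega}}{\omega}\,\mu(d\omega).\tag{2}$$

**Theorem.** For each $d\ge2$ there is $\lambda_0>0$ such that the following holds for $0<\lambda\le\lambda_0$.

(a) The lowest excitations are a particle and a hole with a smooth dispersion $E(\mathbf k)$. With $\Delta=\min E=d+O(\lambda^2)$,
$$D(T):=\pi\beta\int_{\rm BZ}(\partial_1E)^2e^{-\beta E}\frac{d^dk}{(2\pi)^d}=e^{-\beta\Delta+o(\beta)}.\tag{3}$$

(b) For every $\kappa\in(0,\Delta)$ there is $c>0$ such that, as $T\to0$,
$$\int_{|\omega|\le\eta}{\rm Re}\,\sigma(\omega)\,d\omega=D(T)\,[1+O(e^{-c\beta})]\quad\text{uniformly for}\quad e^{-\beta(\Delta-\kappa)}\le\eta\le T.\tag{4}$$

(c) At $T=0$ a single $\delta$-peak at $\omega=2d-1+O(\lambda^2)<2\Delta$ carries a fraction $1-O(\lambda^2)$ of the optical weight.

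The main task is (b). The states below $3\Delta$ will be mapped onto a lattice gas with pair interactions. The dynamics of this gas will then be approximated, on a hierarchy of time scales, by products of exact two-body scattering operators.

**One-particle level.** Introduce defects by $b_x^\dagger=-ic_x$ on A and $b_x=c_x$ on B. With $\gamma_x=b_x+b_x^\dagger$ and $s_x=1-2b_x^\dagger b_x$ one has, up to a constant,
$$H=H_0+\lambda\sum_{\langle xy\rangle,\,x\in\rm A}i\gamma_x\gamma_y\frac{1+s_xs_y}2,\qquad H_0=\tfrac14\sum_{\langle xy\rangle}(1-s_xs_y).\tag{5}$$
The flip $b\leftrightarrow b^\dagger$ is a symmetry. A bond is called broken if $s_xs_y=-1$.

For a finite set $X$ of defects, $H_0(X)$ counts the runs of defects along lattice lines and is additive over connected components. It equals $d$ for one defect and $2d-1$ for an adjacent pair, and is at least $2d$ for all other non-empty $X$. Since $H_0(X)\ge d|X|^{1-1/d}$ (Loomis–Whitney), $H_0\le3d$ allows at most nine defects.

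After a quasi-local dressing which respects charge and lattice symmetries,
$$H=H_0+\sum_xW_x,\quad W_x\Omega=0,\quad[W_x,1(H_0=i)]=0\ \ (i\le3d),\quad\pm\sum_xW_x\le C\lambda H_0.\tag{6}$$
Here $\Omega$ is the defect vacuum, and $W_x$ has stretched-exponential tails.

The proof of (6) is the stability argument of ref. [8], which rests on the following fact [9]. Suppose that groups of levels of a smooth family of finite-range Hamiltonians stay isolated by a fixed gap. Then one unitary $U(\lambda)$ transports all their spectral projections, and it obeys stretched-exponential Lieb–Robinson bounds uniformly in the volume.

On a torus of large even side $L$, suppose that the ordered levels satisfy $|E_i-E_1-E_i^0|\le(1+E_i^0)/100d$ up to the coupling $\lambda$. The bands $E^0\le3d$ are then isolated by gaps above $1/2$. Let $e_x$ be the flip-symmetric energy density and $e_x^0$ its value at $\lambda=0$. Put
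$$W_x=U^\dagger\!\int\! w(t)e_x(t)\,dt\;U-e_x^0,$$
where $\hat w(0)=1$ and $\hat w$ is supported in $(-\frac12,\frac12)$. This operator commutes with the band projections. By flip symmetry and locality it annihilates both checkerboards after subtraction of a constant, up to errors stretched-exponentially small in $L$. It vanishes at $\lambda=0$. Its $\lambda$-derivatives are rapidly convergent time integrals of commutators, so they too have stretched-exponential tails.

Let $W_x^r$ be the truncation of $W_x$ to the ball of radius $r$, and let $Q_r$ project onto the presence of a broken bond in that ball. Then $\|W_x-Q_rW_x^rQ_r\|\le C\lambda e^{-r^a}$ for some $a>0$, up to the same finite-size errors. Telescope in $r$ and bound $Q_r$ by the number of broken bonds in the ball. This gives the last inequality of (6), up to an error that vanishes as $L\to\infty$. For small $\lambda_0$ the min-max principle now strictly improves the assumed level bound. By continuity the bound holds up to $\lambda_0$, and $L\to\infty$ yields (6).

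From now on all operators are dressed. Each sector $H_0=i\le3d$ has its spectrum within $1/20$ of $i$, and the rest lies above $3d+\frac12$.

The sector $H_0=d$ consists of one particle band and one hole band, with equal dispersions by symmetry. There is no shift of first order in $\lambda$. The hopping from $x$ to $x+2e_1$ has modulus $\lambda^2/(2d-2)+O(\lambda^3)$, since the only intermediate state has three collinear defects. Thus $E$ is not constant, and $\nabla E$ does not vanish identically on any set $\{E<\Delta+\varepsilon\}$. Together with cubic symmetry this proves (a).

The total current is $i[H,\mathcal P]$, where $\mathcal P$ is the polarisation. The dressing changes $\mathcal P$ by a periodic sum of neutral quasi-local terms. Within either band this sum is a function of $\mathbf k$ and commutes with $H$. The current within the bands is therefore $v=\pm\partial_1E$.

Statement (c) also follows. The zero-momentum part of $j\Omega$ is neutral and odd under $x_1\to-x_1$. Its leading term, of order $\lambda$, lies in the sector $H_0=2d-1$, and the remainder is $O(\lambda^2)$. At zero momentum this sector has $2d$ states, of which exactly one is odd. That state is an eigenvector with energy $2d-1+O(\lambda^2)$, and all other contributing states lie higher.

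**Conventions.** Fix $\kappa$ and put
$$\varepsilon=\min(\kappa,1)/20,\qquad n=e^{-\beta(\Delta-3\varepsilon)},\qquad\tau=2e^{\beta(\Delta-\kappa)},$$
so that $n\tau$ is exponentially small. Constants may depend on $d,\lambda,\kappa$.

- $A\lesssim B$ means $A\le C\beta^CB$. A length or time is *short* if it is $\lesssim1$.
- An error is *negligible*, written $\approx0$, if it is $O(e^{-C\beta})$ for every $C$.
- An operator is *local* if its norm is $\lesssim1$ and, up to a negligible error, its support has short diameter.
- Regions are *well separated* if their distance exceeds a sufficiently large power of $\beta$.
- $P(E)=1(H\le E)$, $\|O\|_T^2=\langle O^\dagger O\rangle$, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Tensor products are graded.

All smooth cutoffs $F$ are chosen with stretched-exponentially decaying Fourier transforms. By the Lieb–Robinson bounds, the dressing and these cutoffs spread supports only over short distances. The tails are summable, so Schur's test turns the entrywise estimates below into norm estimates.

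The evolution acts on a state by evolving its creation operators, and $\Omega$ is a product state. Energies of well separated states $\xi_i$ therefore add:
$$F(H)\bigotimes_i\xi_i\approx F\Big(\sum_iH_i\Big)\bigotimes_i\xi_i.\tag{7}$$
Here $H_i$ acts on $\xi_i$ as if the others were absent. Each factor orthogonal to the vacuum has energy at least $\Delta$.

**Thermal state.** The contour expansion of ref. [10] is needed with constants uniform in $\beta$. For (5) it takes a simple form.

Expand ${\rm Tr}\,e^{-\beta H}$ in the bare hopping. A term is a periodic history $s_x(u)$, $0\le u\le\beta$, in which each hop flips both ends of an unbroken bond. Its weight is $e^{-\int H_0du}$ times the ordered product of the factors $-i\lambda\gamma_x\gamma_y$, which is a number. Cut $[0,\beta]$ into slices of length between $\beta_0$ and $2\beta_0$. Call a cell (a site in a slice) active if one of its bonds is broken at some time. A contour is the part of a history on a connected component of active cells. For $d\ge2$ a bounded contour defines a history $s'$ of its own, equal to 1 far away, and is removed by $s\to ss'$.

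The moduli of the weights factorise over contours, and so do the signs. Indeed, moving the contour's operators past another hop on $(x,y)$ at time $u$ gives $s'_x(u)s'_y(u)s'_x(0)s'_y(0)$. The first two factors cancel because the contour does not break this bond. The last two cancel in the product over all other hops, which flip each site an even number of times.

An active cell either has a bond broken throughout the slice or has a hop nearby. The contours on $k$ given cells thus have total weight at most $e^{-C'k}$, with $C'$ arbitrarily large if first $\beta_0$ is large and then $\lambda_0$ is small. The polymer expansion therefore converges, and the clusters of size $k$ through a given cell have total weight $O(e^{-k})$ [11].

An inserted monomial in $\gamma_x,s_x$, $x\in X$, affects only the contours which touch or enclose $X$. This costs a factor $e^{C|X|}$, as does the expansion of an operator in monomials. Only clusters linking two insertions spoil their factorisation. For bare supports $X,X'$ and all $\beta\ge\beta_0$ one obtains
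$$|\langle OO'\rangle-\langle O\rangle\langle O'\rangle|\le\|O\|\|O'\|\,e^{C(|X|+|X'|)-c\,{\rm dist}(X,X')}.\tag{8}$$
On a torus, lump all contours of diameter at least $L/2$ into one polymer, of weight $O(\beta L^de^{-cL})$. For a local operator and a sufficiently large short $L$, the torus state then agrees with the mean of the two ordered states up to a negligible error.

For local $O$ and $E<3\Delta$ this yields sharp Boltzmann factors:
$$OP(E)\approx0\ \Rightarrow\ \|O\|_T^2\lesssim e^{-\beta(E-\varepsilon)},\tag{9}$$
$$O\Omega\approx0\ \Rightarrow\ \big|\|O\|_T^2-{\rm Tr}_{H_0=d}\,e^{-\beta H}O^\dagger O\big|\lesssim e^{-\beta(\Delta+1/2)}.\tag{10}$$

The proof compares with a small system, as in refs. [7,12]. By the level bound, the torus partition function (with ground energy zero) is bounded at inverse temperature $C\ln L$. Hence the levels above $E'$ have total weight $\lesssim e^{-\beta E'}$. Let $\Pi$ project onto the absence of defects on ten sites well separated from $O$. Since $\langle\Pi\rangle\ge\frac12$, eq. (8) bounds $\|O\|_T^2$ by four times the torus average of $O^\dagger O\Pi$, up to a negligible error.

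A low-lying torus configuration has at most nine defects relative to one of the checkerboards. Those near the wrong checkerboard are removed by $\Pi$. For each of the others, whose number is $\lesssim1$, cut the torus open far from $O$ and from the defects. The hypothesis then applies with a smooth cutoff between $E-\varepsilon$ and $E$. This proves (9). By (9), $\Pi$ has expectation 1 in one ordered state and 0 in the other, up to errors $\lesssim n$. Keeping the one-defect levels in the same torus average gives (10).

Two consequences for local $O$ will be used. The first is
$$(\Omega,O\Omega)\approx0\ \Rightarrow\ |\langle O\rangle|\lesssim n.\tag{11}$$
To see it, filter $O$ to energy transfers of modulus below 1. This leaves $\langle O\rangle$ unchanged, and the filtered operator annihilates $\Omega$ on both sides. It can thus be sandwiched between projections onto the presence of a defect in its support, to which (9) applies.

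The second is
$$P(3\Delta-6\varepsilon)\,O\,P(3\Delta-6\varepsilon)\approx0\ \Rightarrow\ O\approx O'+O'',\quad\|O'\|_T^2,\ \|O''^\dagger\|_T^2\lesssim n^3.\tag{12}$$
Truncate $O$ to its support, and obtain $O'$ by a filter $\vartheta$ equal to 1 for transfers $\omega\le0$ and to 0 for $\omega\ge\varepsilon$. The result is local, since it also arises from $O-\ddot O$ by the filter $\vartheta/(1+\omega^2)$. Both $O'$ and $O''^\dagger$ raise the energy by at most $\varepsilon$. They are therefore negligible on the range of $P(3\Delta-7\varepsilon)$, and (9) applies.

**Two-particle level.** The states below $3\Delta$ are now embedded in the Fock space of a gas, in the manner of the identification operators of scattering theory [13].

A *label* $z$ is a non-empty configuration of at most nine defects with diameter at most $R$, where $R$ is short and sufficiently large. Its position is its lexicographically first site. Each label carries a mode $\alpha_z$, fermionic or bosonic according to its parity. Let $\Pi_1$ project onto the labels and put $h=\Pi_1H1(H_0\le3d)\Pi_1$.

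A configuration with $2d\le H_0\le3d$ has at most three components. Split it into two labels as follows:

- If it is connected, detach its first site.
- If it has two components, take these.
- If it consists of three single defects, detach the closest pair, breaking ties covariantly.

Define $\iota(z\otimes z')=\alpha_z^\dagger\alpha_{z'}^\dagger|0\rangle$ for this splitting. The rule fails only for three defects at mutual distances above $R$. There, and outside the stated sectors, set $\iota=0$. Then $\iota$ is a partial isometry.

Choose smooth $f,g\ge0$ with $f^2+g^2=1$, where $f=1$ below $2\Delta-2\varepsilon$ and $f=0$ above $2\Delta-\varepsilon$. Put
$$\mathcal I\Omega=|0\rangle,\qquad\mathcal I\psi=\Pi_1f(H)\psi\oplus\iota g(H)\psi\quad(\psi\perp\Omega).$$
Excitons and other bound states well below $2\Delta$ thus count as one gas particle.

In the two-particle space define
$$H^{(2)}=\iota H\iota^\dagger+(1-\iota\iota^\dagger)(h_1+h_2)(1-\iota\iota^\dagger).$$
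Two well separated labels lie in the range of $\iota$ exactly if $H_0(z)+H_0(z')\le3d$, and $h$ preserves this condition. By (6), $H^{(2)}\approx h_1+h_2$ on such pairs. After negligible entries are dropped, $h$ and $V=H^{(2)}-h_1-h_2$ therefore have short range and entries $\lesssim1$. Let $H_{\rm g}$ be the number-conserving gas Hamiltonian with hopping $h$ and pair interaction $V$.

By (7), $f(H)$ is negligible on configurations of diameter above $R$. Likewise $P(3\Delta-\varepsilon)$ is negligible on three mutually distant defects. Hence
$$\mathcal I^\dagger\mathcal I\approx1,\qquad\mathcal IH\approx H_{\rm g}\mathcal I\qquad\text{below }3\Delta-\varepsilon.\tag{13}$$
On well separated products with total energy below $3\Delta-3\varepsilon$ one also has
$$\mathcal I\approx\textstyle\bigotimes_i\mathcal I_i.\tag{14}$$
Indeed, at most two factors are excited. If two are, each lies below $2\Delta-3\varepsilon$, where $f=1$. Their sum lies above $2\Delta$, where $g=1$, and $\iota$ returns the two factors.

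Let $m$ be a normal-ordered monomial with $p$ creators and $q$ annihilators, $p+q>0$. These are called its *legs*. Write $\hat m=\mathcal I^\dagger m\mathcal I$. There is a local operator $M$, supported within a short distance of the legs, such that
$$M\approx\hat m\quad\text{between states below }3\Delta-5\varepsilon,\tag{15}$$
$$\|M\|_T^2\lesssim n^q,\qquad\|M^\dagger\|_T^2\lesssim n^p,\qquad|\langle M\rangle|\lesssim n.\tag{16}$$

If $p>2$ or $q>2$, take $M=0$. Otherwise use the following construction. Let $Z$ be an operator which involves only configurations near the legs. Let $Z^\flat$ act as $Z$ on a much larger short neighbourhood of the legs, and as the identity outside. The two differ only in the presence of a distant spectator, whose energy is at least $\Delta$. Thus (7) gives
$$P(E-\Delta+\varepsilon)\,Z\,P(E'-\Delta+\varepsilon)\approx0\ \Rightarrow\ P(E)(Z^\flat-Z)P(E')\approx0.\tag{17}$$
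The same holds with both left projections omitted.

Let $\varphi$ and $\chi$ be the images under $\mathcal I^\dagger$ of the gas states formed by the creation and by the annihilation legs. Put
$$M^0=(|\varphi\rangle\langle\chi|)^\flat,\qquad Z=F(H)(\hat m-M^0)F(H),$$
with $F=1$ below $3\Delta-5\varepsilon$ and $F=0$ above $3\Delta-4\varepsilon$. Between states below $2\Delta-3\varepsilon$ the gas has at most one particle, so $\hat m=|\varphi\rangle\langle\chi|$ there. By (17) the same holds for $M^0$. Thus $\hat m-M^0\approx0$ between such states.

It follows that $Z$ involves only configurations near the legs. Two configurations contain at most 18 defects in all. If one defect is far from the legs, some wide shell around the legs is empty and has a defect outside it. By (7) and (14), $\hat m-M^0$ then acts on the inner factor alone. The outer factor has energy at least $\Delta$, so the inner one lies below $2\Delta-4\varepsilon$, and the matrix element is negligible.

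Now $M=M^0+Z^\flat$ satisfies (15), by (17). For $q\ge1$ one has $M\Omega\approx0$. For $q=2$ both $\hat m$ and $|\varphi\rangle\langle\chi|$ annihilate the states below $2\Delta-3\varepsilon$, so (17) gives $MP(2\Delta-3\varepsilon)\approx0$. The adjoint is treated alike. Eqs. (9) and (11) then yield (16).

By (13), $\dot M$ represents $i[H_{\rm g},m]$ in the sense of (15). Moreover, *a product of such operators with well separated sets of legs represents the product of the gas operators between states below $3\Delta-6\varepsilon$.* To see this, insert a cutoff between $3\Delta-6\varepsilon$ and $3\Delta-5\varepsilon$ and choose empty shells as before. Then apply (7), then (15) in each factor, and finally (14).

**Observables with many legs.** Fix $K$ with $(n\tau)^{K-1}\lesssim n$. Restrict the gas to a cube $\Lambda$ of side $L$, where now $L=\lceil e^{C_1\beta}\rceil$ with $C_1$ large. The fermion system remains infinite.

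A sequence $a$ of even $k$-particle kernels $a_k$ defines the gas observable
$$\sum_k\frac1{k!}\sum_{z,z'}a_k(z,z')\,\alpha_{z_1}^\dagger\cdots\alpha_{z_k}^\dagger\alpha_{z'_k}\cdots\alpha_{z'_1}.$$
In first quantisation this is $\sum_Ia_I$, where $a_I$ is $a_{|I|}$ acting on the ordered set $I$ of particles. The operation $i[H_{\rm g},\cdot]$ becomes the dual BBGKY hierarchy
$$(\mathcal La)_k=i\Big[\sum_ih_i+\sum_{i<l}V_{il},\,a_k\Big]+i\sum_{i\ne l}[V_{il},a_{\{1,\dots,k\}\setminus l}].\tag{18}$$

For an operator $Y$ on the particles $I$ define
$$\|Y\|_*^2=\max_{N\subsetneq I}\tau^{-|N|}\max\big(\|{\rm Tr}_NY^\dagger Y\|,\|{\rm Tr}_NYY^\dagger\|\big).$$
Each traced particle may thus cost a factor $\tau$, whatever the state of the others. In particular $\|Y\|_2^2\lesssim|\Lambda|\tau^{|I|-1}\|Y\|_*^2$. If $Y'$ acts on $I'$ and $I\cap I'\ne\emptyset$, then
$$\|YY'\|_*\le C\|Y\|_*\|Y'\|_*,\qquad\|YY'\|_2^2,\ \|Y'Y\|_2^2\le C\tau^{|I'\setminus I|}\|Y\|_2^2\|Y'\|_*^2.\tag{19}$$

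The second bound follows by tracing over $I'\setminus I$ first. For the first, consider ${\rm Tr}_NY'^\dagger Y^\dagger YY'$.

- If $I'\not\subset N$, trace $Y^\dagger Y$ over $N\setminus I'$, bound the result in norm, and trace $Y'^\dagger Y'$ over $N\cap I'$.
- If $I'\subset N$, use cyclicity, trace $Y'Y'^\dagger$ over $I'\setminus I$, bound the result in norm, and trace $Y^\dagger Y$ over $N\cap I$.

Each trace runs over a proper subset, as required. The adjoint is treated alike. Exchange signs depend only on the parities of the labels, and splitting into parity sectors produces the constant $C$.

Gas observables are transferred to the fermion system as follows. Let $r$ be a short length which exceeds all ranges and spreads met so far, and that of an energy filter of width $T$. Choose a short $\ell\gg\beta^2r^d$. By (8), clustering over distances $\ell/4$ then holds with negligible error for operators supported within $O(r)$ of at most $4K+4$ legs. Link two legs if their distance is at most $\ell$. A monomial factorises over the resulting *groups*, $m=\prod_\Gamma m_\Gamma$. Define
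$$\Theta(m)=\prod_\Gamma\big(M_\Gamma-\langle M_\Gamma\rangle\big)$$
and extend linearly. The centring plays the role of Wick ordering [14].

Consider a sum $\sum_\zeta a(\zeta)O_\zeta$ over choices $\zeta$ of legs. Suppose each $O_\zeta$ is a product of centred local operators which belong to disjoint unions of its groups and cover all legs. By (8), $\langle O_\zeta^\dagger O_{\zeta'}\rangle$ is negligible unless every factor of either product is near a factor of the other. For given $\zeta$ this leaves $\lesssim1$ choices of $\zeta'$, and there are only $e^{O(\beta)}$ terms in all. Up to a negligible multiple of $\sum|a|^2$, therefore,
$$\Big\|\sum_\zeta a(\zeta)O_\zeta\Big\|_T^2\lesssim\sum_\zeta|a(\zeta)|^2\|O_\zeta\|_T^2.\tag{20}$$
The norm on the right factorises by (8). With (16) this gives
$$\|\Theta(a_k)\|_T^2\lesssim n^k\|a_k\|_2^2.\tag{21}$$

Errors will be small either on the creation side or on the annihilation side. To treat both, write $\langle O^\dagger O(t)\rangle=\int e^{i\omega t}\mu_O(d\omega)$ and put
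$$\|O\|_\circ^2=\int\min(1,e^{-\beta\omega})\,\mu_O(d\omega).$$
This norm is invariant in time. By the KMS condition it is bounded by both $\|O\|_T$ and $\|O^\dagger\|_T$.

From now on all sequences are truncated at $k=K$. If $\|a_k\|_*\lesssim1$ for all $k$, then
$$\|i[H,\Theta(a)]-\Theta(\mathcal La)\|_\circ^2\lesssim n^3|\Lambda|.\tag{22}$$

To prove this, note first that the discarded kernel of order $K+1$ contributes $\lesssim n^{K+1}\tau^{K-1}|\Lambda|\lesssim n^3|\Lambda|$, by (21). Apart from it, both derivatives act on one group $\Gamma$ at a time. Let $\Gamma^*$ consist of $\Gamma$ and the groups within $2\ell$ of it. All other groups are common factors. They multiply
$$O_\Gamma=\dot M_\Gamma\prod_{\Gamma'}(M_{\Gamma'}-\langle M_{\Gamma'}\rangle)-\Theta\Big(i[H_{\rm g},m_\Gamma]\prod_{\Gamma'}m_{\Gamma'}\Big),$$
where $\Gamma'$ runs over the other groups in $\Gamma^*$. By (8) and stationarity, $\langle O_\Gamma\rangle\approx0$.

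Let $\Gamma$ be away from the boundary of $\Lambda$, and expand the centred products. Three kinds of terms occur.

- The terms without any mean cancel between states below $3\Delta-6\varepsilon$, by the product rule above. So (12) applies to their sum.
- A term with a mean and an operator factor gains $n$ from the mean. It gains $n^{1/2}$ from the operator or from its adjoint, since one of these annihilates $\Omega$.
- The remaining terms are constants.

Since the total mean is negligible, $O_\Gamma\approx O'+O''$ with centred $O',O''$ and $\|O'\|_T^2,\|O''^\dagger\|_T^2\lesssim n^3$.

Apply (20) to the terms with $O'$. If $\Gamma^*$ contains $q\ge1$ of the $k$ annihilators, their labels can be chosen in $\lesssim|\Lambda|$ ways. For each choice, the sum of $|a_k|^2$ over all other labels is a diagonal element of a partial trace, hence $\lesssim\tau^{k-q}$. The contribution is $\lesssim|\Lambda|n^3(n\tau)^{k-q}$. For $q=0$ it is $\lesssim|\Lambda|n^{3+k}\tau^{k-1}$. The terms with $O''$ are treated in the same way after taking adjoints.

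For $\Gamma$ at the boundary use only $\|O_\Gamma\|\lesssim1$, on a side where $\Gamma$ has a leg. These terms contribute $\lesssim|\Lambda|/L\le n^3|\Lambda|$. This proves (22).

**Repeated scattering.** It remains to solve (18) approximately up to time $\tau$ while keeping $\|a_k\|_*\lesssim1$. For $0\le t\le\tau$ let
$$u_t=e^{-ith},\qquad S_t=(u_t\otimes u_t)^\dagger e^{-it(h_1+h_2+V)},\qquad\varrho_t={\rm Tr}_2\,(S_t-1)^\dagger(S_t-1).$$
The operator $\varrho_t$ measures how strongly one particle is scattered by a uniformly distributed second one. Near a resonance its norm may grow like $t^2$. In the mean square, however, it grows only linearly:
$$\|\varrho_t\|_2^2\lesssim t^2|\Lambda|.\tag{23}$$

Indeed, unitarity gives $\varrho_t={\rm Tr}_2(2-S_t-S_t^\dagger)$. By cyclicity in the second particle, ${\rm Tr}_2\dot S_t=-iu_t^\dagger{\rm Tr}_2(VU')$ with a unitary $U'$. The row $z_1$ of ${\rm Tr}_2(VU')$ is
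$$y\mapsto\sum_{z_2,z_1',z_2'}V(z_1z_2,z_1'z_2')\,U'(z_1'z_2',yz_2).$$
Its $\ell^2$ norm is at most $\sum_{z_2,z_1',z_2'}|V|\lesssim1$. There are $\lesssim|\Lambda|$ rows, and integration in time gives (23).

The resonant states can now be removed at small cost. Write $S_t=e^{iG}$ with $\|G\|\le\pi$, and let $p_t=1(\varrho_t\le\tau)$. Put $\tilde G=(p_t\otimes p_t)G(p_t\otimes p_t)$ and $\tilde S_t=e^{i\tilde G}$. Since $G^2\le\frac{\pi^2}4|S_t-1|^2$,
$${\rm Tr}_2|\tilde S_t-1|^2\le{\rm Tr}_2\tilde G^2\le\tfrac{\pi^2}4p_t\varrho_t.$$
Thus $\tilde S_t$ still obeys (23), and
$$\|\tilde S_t-1\|_*\le2,\qquad\|\tilde S_t-S_t\|_2^2\le\|\tilde G-G\|_2^2\le C\,{\rm Tr}(1-p_t)\varrho_t\lesssim|\Lambda|t^2/\tau.\tag{24}$$

Define an approximate evolution $\Phi_t$ of kernels by conjugating $\sum_Ia_I$ with $u_t^{\otimes k}\prod_{i<l}(\tilde S_t)_{il}$, the product being in lexicographic order. Precisely, conjugation by $\tilde S_{il}$ keeps each term $Y$ assigned to a set $I$, and adds the term $\tilde S_{il}^\dagger Y\tilde S_{il}-Y$, assigned to $I\cup\{i,l\}$. The added term vanishes unless the two sets meet. The kernel $(\Phi_ta)_k$ is the total assigned to $\{1,\dots,k\}$. The total assigned to a smaller set $I$ is $(\Phi_ta)_I$, because only pairs inside $I$ contribute to it.

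By (19) and (24), $\Phi_t$ increases $\max_k\|a_k\|_*$ by at most a constant factor, uniformly in $t\le\tau$. For very small $t$ one has $p_t=1$, and $\partial_t\Phi_t=\mathcal L$ at $t=0$.

The maps $\Phi_t$ almost form a semigroup. For $\|a_k\|_*\lesssim1$ and $t+t'\le\tau$,
$$\|(\Phi_t\Phi_{t'}a-\Phi_{t+t'}a)_k\|_2^2\lesssim|\Lambda|(t+t')^2\tau^{k-3}\qquad(k\ge2),\tag{25}$$
and the difference vanishes for $k=1$.

To prove this, collect the free evolutions. One then has to compare $\prod S'_{il}\prod(\tilde S_t)_{il}$ with $\prod(\tilde S_{t+t'})_{il}$, where $S'=(u_t\otimes u_t)^\dagger\tilde S_{t'}(u_t\otimes u_t)$. A bounded number of the following steps turns the first product into the second.

- Exchanging factors on disjoint pairs costs nothing.
- Exchanging factors which share one particle produces a three-particle commutator. By (23) and the Cauchy–Schwarz inequality its squared Hilbert–Schmidt norm is at most $C\,{\rm Tr}\big[({\rm Tr}_2|S'-1|^2)({\rm Tr}_2|\tilde S_t-1|^2)\big]\lesssim|\Lambda|tt'$.
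- Replacing $S'\tilde S_t$ by $\tilde S_{t+t'}$ would be exact without the cutoffs. By (24) it produces a two-particle operator of squared norm $\lesssim|\Lambda|(t+t')^2/\tau$.

Every error term is a connected product of one such small operator with factors of $*$-norm $\lesssim1$. By (19) each further particle costs $\tau$, which proves (25).

Iterating $\Phi$ with a fixed step would let the constants grow without bound. Instead, each time is reached with boundedly many maps. Let $Q=\lceil e^{\varepsilon\beta}\rceil$, fix $0<t\le\tau$, and put $t_i=Q^{i-s}t$ for $i=0,\dots,s$. The integer $s$ is large but independent of $\beta$. For $0\le\nu\le Q^s$ with digits $\nu_i$ in base $Q$, define
$$a^{(\nu)}=\Phi_{\nu_0t_0}\Phi_{\nu_1t_1}\cdots\Phi_{\nu_st_s}v,$$
where $v$ is the band velocity, restricted to $\Lambda$ and regarded as a one-particle kernel. Then $\|a^{(\nu)}_k\|_*\lesssim1$ for all $\nu$.

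By (22), evolving $\Theta(a^{(\nu)})$ for the time $t_0$ gives $\Theta(\Phi_{t_0}a^{(\nu)})$ with an error $\lesssim t_0n^{3/2}|\Lambda|^{1/2}$ in $\|\cdot\|_\circ$. The Taylor remainders are at most $t_0^2e^{O(\beta)}$, with an exponent independent of $s$, so they are smaller than this for large $s$.

The passage from $\Phi_{t_0}a^{(\nu)}$ to $a^{(\nu+1)}$ is addition with carries. At level $i$ it merges $\Phi_{t_i}$ with $\Phi_{\nu_it_i}$, and this happens $t/t_i$ times in all. By (21) and (25) each merger costs $\lesssim Qt_i\,n\tau^{-1/2}|\Lambda|^{1/2}$. Every level therefore costs $\lesssim Qn\tau^{1/2}|\Lambda|^{1/2}$. The errors simply add, because the norm is invariant in time.

The final sequence is $\Phi_tv$. By (21) its kernels with $k\ge2$ contribute $\lesssim|\Lambda|\sum_{k\ge2}n^k\tau^{k-1}$ to the squared norm. Its one-particle kernel differs from $v$ only through the boundary of $\Lambda$, which contributes $\lesssim|\Lambda|n\tau^2/L$. Altogether,
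$$\|\Theta(v)(t)-\Theta(v)\|_\circ^2\lesssim Q^2n^2\tau|\Lambda|\qquad(0\le t\le\tau).\tag{26}$$

**The Drude peak.** Let $j'$ be $j$ filtered in the energy transfer by $\theta(\beta\omega)$. Here $\theta$ is even, takes values in $[0,1]$, equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$. Then $j'$ is local and preserves the one-defect sector. By reflection symmetry and the gap, $j'\Omega=0$ and $\langle j'\rangle=0$. On the one-defect sector its translates add up to $v$.

For single defects $z,z'$, the operator $M$ belonging to $\alpha_z^\dagger\alpha_{z'}$ acts on this sector as $|z\rangle\langle z'|$, by its construction. Hence $j'-\sum_{z,z'}(z,j'z')M$ is negligible on all states below $\Delta+\frac12$. Eqs. (8) and (9) give
$$\Big\|\sum_{x\in{\rm A}\cap\Lambda}j'_x-\Theta(v)\Big\|_T^2\lesssim e^{-\beta(\Delta+1/3)}|\Lambda|.$$

For transfers $|\omega|\le2T$ the norms $\|\cdot\|_T$ and $\|\cdot\|_\circ$ are equivalent. By (8) and the Lieb–Robinson bound, the correlation per site of the sum over $\Lambda$ differs from its infinite-volume value by $\lesssim\tau^C/L$ for $t\le\tau$. This can be ignored for large $C_1$. With $\mu'=\theta(\beta\omega)^2\mu$, eq. (26) therefore becomes
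$$\int|e^{i\omega t}-1|^2\mu'(d\omega)\lesssim e^{-\beta(\Delta+\kappa-8\varepsilon)}+e^{-\beta(\Delta+1/3)}\qquad(0\le t\le\tau).\tag{27}$$
The total mass of $\mu'$ follows from (8) and (10), the latter extended to $\langle j'j'_x\rangle$ by the polarisation identity:
$$|\mu'(\mathbb R)-D(T)/\pi\beta|\lesssim e^{-\beta(\Delta+1/2)}.\tag{28}$$

The average of $|e^{i\omega t}-1|^2$ over $0\le t\le\tau$ is at least 1 for $|\omega|\ge2/\tau=e^{-\beta(\Delta-\kappa)}$. By (3), (27) and (28), these frequencies carry an exponentially small fraction of $\mu'$. For $|\omega|\le T$ one has $\mu=\mu'$, and the prefactor in (2) is $\pi\beta[1+O(\beta|\omega|)]$. This proves (4) and completes the proof of the theorem.

To compare with the DC result of ref. [2], consider the conductivity with an external relaxation rate $\eta$,
$$\sigma_\eta=\frac1\pi\int\frac{\eta}{\eta^2+\omega^2}\,{\rm Re}\,\sigma(\omega)\,d\omega.$$
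Take $\eta=e^{-\beta(\Delta-\kappa)}$ with $0<\kappa<\Delta/2$, and apply (4) with $\kappa/2$. Since $\mu$ has bounded mass, the frequencies $|\omega|>T$ contribute only $\lesssim\eta$. Hence
$$\sigma_\eta=\frac{D(T)}{\pi\eta}\,[1+o(1)]=e^{-\kappa/T+o(1/T)}.\tag{29}$$
Letting $\kappa$ tend to zero slowly gives rates $\eta(T)=e^{-\Delta/T+o(1/T)}$ with
$$\lim_{T\to0}T\ln\sigma_{\eta(T)}=0.$$
The same holds for the mean of ${\rm Re}\,\sigma$ over $|\omega|\le\eta(T)$. No Arrhenius bound with a positive activation energy can thus hold across the peak. Eq. (29) also shows how activation returns when an external rate exceeds the intrinsic scale $e^{-\Delta/T}$.

The result has three limitations. The value of $\lambda_0$ is not estimated, so the moderate coupling plotted in ref. [2] is not covered. The accuracy $e^{o(1/T)}$ does not distinguish a constant height from a power of $T$. The width is bounded only from above, so structure inside the peak, including the strict limit $\eta\to0$ at fixed $T$, is not determined.

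In summary, the exciton line and the Drude remnant of the AB-CDW are properties of the exact model at strong coupling in every dimension $d\ge2$. With all self-energy and vertex corrections included, the lifetime of the current compensates the full exponential smallness of the carrier density.
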